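\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\dir}{dir}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{rmk}{Remark}
\newtheorem{add}{Addendum}
\newtheorem{claim}{Claim}

\title{\Large\bf On the topology of the moduli space of Anosov diffeomorphisms in a topological conjugacy class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the topological conjugacy class of an affine Anosov diffeomorphism contains infinitely many Anosov diffeomorphisms that cannot be deformed into one another, even after a smooth change of coordinates, provided one of its two foliations has dimension at least five.
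\end{abstract}

\section{Introduction}

Let $M=\Gamma\backslash G$ be an infranilmanifold, for instance a torus. Here $G$ is a simply connected nilpotent Lie group, and $\Gamma$ is a torsion free cocompact discrete subgroup of the semidirect product of $G$ with a finite group of automorphisms. A self-map of $M$ is \textit{affine} if it lifts to a map $x\mapsto a\,\alpha(x)$ with $a\in G$ and $\alpha\in\operatorname{Aut}(G)$. An affine diffeomorphism is Anosov exactly when $D\alpha$ has no eigenvalue of modulus one. By theorems of Franks and Manning, every Anosov diffeomorphism of $M$ is topologically conjugate to an affine one. We ask how many deformation classes make up one such conjugacy class.

\begin{defin}
Let $A$ be an affine Anosov diffeomorphism of $M$. We write $\cA(M,A)$ for the space, with the $C^\infty$-topology, of all smooth Anosov diffeomorphisms of $M$ that are topologically conjugate to $A$. The group $\Diff(M)$ acts on it by conjugation. The \textit{moduli space} is the quotient
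\[
\cM(M,A)=\cA(M,A)/\Diff(M).
\]
\end{defin}

\begin{lemma}\label{components}
Two elements of $\cA(M,A)$ project to the same component of $\cM(M,A)$ if and only if one of them can be joined by a path of Anosov diffeomorphisms to a smooth conjugate of the other.
\end{lemma}
\begin{proof}
By structural stability, $\cA(M,A)$ is a union of path components of the space of Anosov diffeomorphisms, and these components are open in $\Diff(M)$. Hence the classes of the equivalence relation in the statement are open and invariant. Their images form a partition of $\cM(M,A)$ into open path connected sets.
\end{proof}

Denote by $E^u$ and $E^s$ the unstable and stable bundles of $A$. Our result is the following.

\begin{thm}\label{main}
Let $A$ be an affine Anosov diffeomorphism of an infranilmanifold $M$, and assume that $\dim E^u\geq 5$ or $\dim E^s\geq 5$. Then there are smooth Anosov diffeomorphisms $g_1,g_2,\ldots$ of $M$ such that
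\begin{enumerate}
\item each $g_i$ is smoothly isotopic to $A$ and topologically conjugate to $A$, and
\item no $g_i$ can be joined by a path of Anosov diffeomorphisms to a smooth conjugate of $A$, or to a smooth conjugate of $g_j$ with $j\neq i$.
\end{enumerate}
In particular, $\cM(M,A)$ has infinitely many components.
\end{thm}

The hypothesis holds for every $A$ when $\dim M\geq 9$, and for some automorphism of the $n$-torus whenever $n\geq 6$. At the end of the paper we obtain analogous statements for expanding maps and for Anosov flows.

The closest earlier result is due to Farrell and Gogolev \cite{FG14} (see also the survey \cite{FGO}). They showed that the space of Anosov diffeomorphisms homotopic to a given automorphism is connected for the $2$-torus, and has infinitely many components in dimensions at least $10$. They find these components by conjugating the automorphism, so all of them project to a single component of the moduli space. Anosov diffeomorphisms can also be altered by means of exotic spheres \cite{FJ78,FG12,FG16}, but the smoothing invariants involved take only finitely many values. To our knowledge it was not known, for any $A$, whether $\cM(M,A)$ has infinitely many components. For negatively curved metrics, the corresponding passage to Teichm\"uller and moduli spaces was made by Farrell and Ontaneda \cite{FO10b,FO10c}, for suitable finite covers of a hyperbolic manifold. Theorem \ref{main} requires neither a cover of $M$ nor a power of $A$.

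Our method comes from the work of Farrell and Ontaneda \cite{FO10a} on spaces of negatively curved metrics, in the form given to it by Bustamante \cite{Bus}. There a diffeomorphism is inserted in a shell around a closed geodesic. The geodesic persists along any deformation of the metric. The rays normal to it put topological coordinates on the associated cyclic cover, out to its boundary $S^1\times S^{n-2}$ at infinity, and the inserted diffeomorphism can be read off from these coordinates. We replace the closed geodesic by a periodic point, and the boundary at infinity by the space of orbits in its punctured unstable manifold. The topological coordinates are supplied by the conjugacy with $A$. Since we divide by all diffeomorphisms, we have to compare these coordinates with the smooth ones at the periodic point; the invariants of \cite{FO10b} are the model for this. The comparison turns out to yield an element of $\Z/2$ that can be computed by hand, so no theorem on pseudoisotopies is needed.

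In Section \ref{periodic} we define this invariant and show that it does not change under deformations. In Section \ref{proof} we make it nonzero at a prescribed periodic point and deduce Theorem \ref{main}. The case in which both foliations have dimension at most four, and in particular the $3$-torus, is left open.

\section{Periodic orbits of Anosov diffeomorphisms}\label{periodic}

We first collect what we need about affine Anosov diffeomorphisms. We then attach an invariant to a conjugacy at each periodic point and study how it varies. Structural stability, shadowing and the unstable manifold theorem are used as in \cite[Chapters 6 and 18]{KH}.

\begin{thm}[Franks, Manning]\label{FM}
Every Anosov diffeomorphism of an infranilmanifold $M$ is topologically conjugate to an affine Anosov diffeomorphism of $M$.
\end{thm}

See \cite{Fra,Man}, and \cite{Dek} for the need to allow affine maps. The next lemma is also classical (compare \cite{Wal}), and we include its short proof.

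\begin{lemma}\label{affine}
Let $A'$ and $A$ be affine Anosov diffeomorphisms of $M$. Every homotopy equivalence $c:M\to M$ with $cA'=Ac$ is an affine diffeomorphism.
\end{lemma}
\begin{proof}
Give $G$ a left invariant metric for which $\Gamma$ acts by isometries, and choose lifts with $\tilde c\tilde A'=\tilde A\tilde c$. By \cite{LR}, $c$ is homotopic to an affine diffeomorphism, so $\tilde c$ is at bounded distance from an affine bijection $\varphi$ of $G$. The hyperbolic affine maps $\tilde A'$ and $\tilde A$ have unique fixed points $o'$ and $o$. Right translations are affine and move points a bounded distance, so we may assume that $\varphi(o')=o$.

The affine maps $\varphi\tilde A'\varphi^{-1}$ and $\tilde A$ fix $o$ and are at bounded distance from each other. If $\alpha'$ and $\alpha$ are their automorphism parts, the polynomial map $x\mapsto\alpha(x)^{-1}\alpha'(x)$ is bounded, hence constant. Thus $\varphi\tilde A'=\tilde A\varphi$. It follows that the distance between $\tilde A^j\tilde c(x)$ and $\tilde A^j\varphi(x)$ is bounded for $j\in\Z$. This means that $\tilde c(x)^{-1}\varphi(x)$ has a bounded $\alpha$-orbit. Since $\alpha$ is hyperbolic, $\tilde c(x)=\varphi(x)$.
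\end{proof}

Put $n=\dim M$ and $u=\dim E^u$. Let $p$ be a periodic point of $A$ of period $m$; by the period we always mean the least period. If $\tilde p$ is a lift of $p$, the lift of $A^m$ that fixes $\tilde p$ has the form $x\mapsto\tilde p\,\alpha(\tilde p^{-1}x)$. Split the Lie algebra of $G$ into the unstable and stable subalgebras of $D\alpha$. The map $(x,y)\mapsto\tilde p\exp(y)\exp(x)$, with $x$ unstable and $y$ stable, gives a chart at $p$ in which
\begin{equation}\label{chart}
A^m(x,y)=(Lx,L'y),\qquad (x,y)\in\R^u\times\R^{n-u}.
\end{equation}
Here $L$ and $L'$ are linear, $L$ is expanding and $L'$ is contracting. The plaques $y=\text{const}$ lie in unstable leaves of $A$. The map $A$ has infinitely many periodic points, but only finitely many of each period.

For the rest of this section we assume that $u\geq4$.

\begin{defin}
A \textit{source} $(W,F)$ consists of a $C^1$ manifold $W$ homeomorphic to $\R^u$ and a $C^1$ diffeomorphism $F$ of $W$ with a fixed point $p$, such that all eigenvalues of $DF(p)$ have modulus greater than one and $F^{-j}(x)\to p$ for every $x\in W$. A \textit{conjugacy} $h:(W,F)\to(W',F')$ is a homeomorphism with $hF=F'h$.
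\end{defin}

A conjugacy that is defined only near $p$ extends uniquely to all of $W$. The main example of a source is the unstable manifold of a periodic point, together with the return map.

Let $\Conf(W)$ be the space of ordered pairs of distinct points of $W$, and write $\dir(v)=v/|v|$. The map $(a,b)\mapsto\dir(b-a)$ is a homotopy equivalence from $\Conf(\R^u)$ to $S^{u-1}$. For a source $(W,F)$ consider
\[
\iota_0,\iota_1:W-\{p\}\to\Conf(W),\qquad \iota_0(x)=(p,Fx),\quad \iota_1(x)=(x,Fx).
\]
Let $P(F)$ be the set of homotopies from $\iota_0$ to $\iota_1$, up to deformation relative to the two ends. Such a class may be specified on any sphere around $p$, since the inclusion of the sphere in $W-\{p\}$ is a homotopy equivalence.

Take a $C^1$ chart centered at $p$. As $DF(p)$ has no eigenvalue in $[0,1]$, we have $Fx\neq sx$ for all small $x\neq0$ and all $s\in[0,1]$. The \textit{straight} homotopy
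\[
(x,s)\mapsto(sx,Fx)
\]
on a small sphere therefore defines an element $\omega_F\in P(F)$.

The map $\iota_0$ is a homotopy equivalence. Since $S^{u-1}$ is $2$-connected, the evaluation fibration shows that each component of the space of self-maps of $S^{u-1}$ has fundamental group $\pi_u(S^{u-1})\cong\Z/2$. Consequently $P(F)$ has exactly two elements. A conjugacy $h$ acts on $W-\{p\}$ and on $\Conf(W)$, and so it induces a bijection $h_*:P(F)\to P(F')$.

\begin{defin}
We set $\theta(h)=0\in\Z/2$ if $h_*\omega_F=\omega_{F'}$, and $\theta(h)=1$ otherwise.
\end{defin}

In charts, $\theta(h)$ is the class of the following loop of maps from a small sphere $|x|=r$ to $S^{u-1}$: go along the first of the two paths
\begin{equation}\label{loop}
s\mapsto\dir\big(F'h(x)-h(sx)\big),\qquad s\mapsto\dir\big(F'h(x)-s\,h(x)\big),\qquad 0\leq s\leq1,
\end{equation}
and return along the second. In particular, $\theta(h)$ depends only on the germs of $F$, $F'$ and $h$ at the fixed points.

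\begin{lemma}\label{theta}
The class $\omega_F$ does not depend on the chart, and $\theta$ has the following properties.
\begin{itemize}
\item[i)] $\theta(h'h)=\theta(h')+\theta(h)$.
\item[ii)] If $h$ is a $C^1$ diffeomorphism near $p$, then $\theta(h)=0$.
\item[iii)] Suppose that, in charts of a fixed size, $F_t$ and $F'_t$ vary continuously in the $C^1$-topology and the conjugacies $h_t$ vary continuously in the $C^0$-topology. Then $\theta(h_t)$ is constant.
\item[iv)] Given an expanding linear map $L$ and $r>0$, there is $\delta>0$ such that $\theta(h)=0$ for every conjugacy $h:(\R^u,L)\to(\R^u,L)$ with $|h(x)-x|<\delta$ for $|x|\leq r$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that $h$ is a $C^1$ diffeomorphism near $p$, and parametrize the sphere of radius $r$ by the unit sphere. As $r\to0$, both paths in \eqref{loop} converge uniformly to the path $\dir\big(Dh(p)(DF(p)x-sx)\big)$. So the loop is null-homotopic. This proves ii), and when applied to a change of charts it proves the first assertion.

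Property i) holds because $h\mapsto h_*$ is functorial. In iii) the radius $r$ can be chosen locally independent of $t$, and then the loop \eqref{loop} varies continuously. In iv) the straight homotopy is defined on all of $\R^u-\{0\}$, so we may use the given radius $r$. For small $\delta$, both paths in \eqref{loop} are uniformly close to $\dir(Lx-sx)$.
\end{proof}

Now let $g\in\cA(M,A)$ and let $H$ be a homeomorphism of $M$ with $HA=gH$. If $q$ is a periodic point of $A$ of period $m$, then $H$ restricts to a conjugacy of sources
\[
(W^u_A(q),A^m)\to(W^u_g(Hq),g^m).
\]
We denote its invariant by $\theta_q(H)$. We define $\mu(g)\in\{1,2,\ldots,\infty\}$ to be the smallest period of a point $q$ with $\theta_q(H)=1$, and we put $\mu(g)=\infty$ if there is no such point.

\begin{propo}\label{invariance}
The number $\mu(g)$ is independent of $H$, and it depends only on the component of $\cM(M,A)$ to which $g$ projects. Moreover $\mu(A)=\infty$.
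\end{propo}
\begin{proof}
Any other conjugacy has the form $Hc$, where $c$ commutes with $A$. By Lemma \ref{affine}, $c$ is smooth. Lemma \ref{theta} then gives $\theta_q(Hc)=\theta_{c(q)}(H)$, and $q$ and $c(q)$ have the same period. So $\mu(g)$ is well defined. Taking $H$ to be the identity shows that $\mu(A)=\infty$. For $\psi\in\Diff(M)$ we have $\theta_q(\psi H)=\theta_q(H)$, and hence $\mu(\psi g\psi^{-1})=\mu(g)$.

Let $g_t$ be a path in $\cA(M,A)$. Structural stability provides a continuous family of homeomorphisms $H_t$ with $H_tA=g_tH_t$. The hyperbolic periodic point $H_t(q)$ moves continuously, and its local unstable manifold can be parametrized by embeddings of a fixed disk that vary continuously in the $C^1$-topology. In these charts Lemma \ref{theta} iii) applies, so $\theta_q(H_t)$ is constant for every $q$. The proposition now follows from Lemma \ref{components}.
\end{proof}

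\section{Components of $\cM(M,A)$}\label{proof}

We will construct, for every period $m$ of $A$, an element $g\in\cA(M,A)$ with $\mu(g)=m$. We start by modifying a linear source inside a shell around its fixed point.

\begin{propo}\label{model}
Let $u\geq5$, and let $L$ be a linear map of $\R^u$ whose eigenvalues all have modulus greater than one. There is a smooth family $\beta_\sigma$, $\sigma\geq0$, of diffeomorphisms of $\R^u$, all supported in one compact subset of $\R^u-\{0\}$ and equal to the identity for $\sigma\geq1$, such that $F=\beta_0L$ has the following properties.
\begin{itemize}
\item[i)] $(\R^u,F)$ is a source, and $F^j(x)\to\infty$ for every $x\neq0$.
\item[ii)] There is a conjugacy $h:(\R^u,L)\to(\R^u,F)$ that is the identity outside a compact set and satisfies $\theta(h)=1$.
\end{itemize}
\end{propo}
\begin{proof}
We first treat a special case. Write the points of $\R^u$ as
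\[
(t,v,w,z)\in\R\times\R^2\times\R^2\times\R^{u-5},
\]
fix $J\in O(2)$, and let
\[
L(t,v,w,z)=2\,(t,w,Jv,z).
\]
The determinant of $L$ has the same sign as that of $J$.

\medskip\noindent\textit{The diffeomorphisms.}
Put $\xi=(t-2,v)\in\R^3$, and consider the round $2$-sphere
\[
S=\{|\xi|=1,\ w=0\}\subset\R^5=\{z=0\}.
\]
The spheres $S$ and $LS$ lie in $3$-planes that meet only along the $t$-axis. They cross this axis at $t=1,3$ and at $t=2,6$ respectively. So they are disjoint, and they link each other. On $L^jS$ with $j\geq2$ we have $t\geq4$. Hence for small $\eta>0$ the closed $\eta$-neighborhood $B$ of $S$ in $\R^5$ satisfies
\begin{equation}\label{wander}
B\cap L^jB=\emptyset\qquad\text{for all }j\neq0.
\end{equation}
We identify $B$ with $S^2\times D^3$ through the coordinates $a=\dir(\xi)$ and $\zeta=(|\xi|-1,w)$, where $D^3$ is the ball of radius $\eta$.

Choose a smooth map $\rho:\R^3\to SO(3)$ that equals the identity matrix outside a compact subset of the interior of $D^3$ and represents a generator of $\pi_3SO(3)$. Let $\mathbf n=(1,0,0)\in S^2$. Evaluation at $\mathbf n$ induces an isomorphism $\pi_3SO(3)\to\pi_3S^2$, so $\zeta\mapsto\rho(\zeta)\mathbf n$ represents a Hopf class. After a small perturbation of $\rho$, we may assume that $-\mathbf n$ is a regular value of this map. Define
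\[
\beta_\sigma(\xi,w,z)=\Big(\rho\big(\sqrt{|\xi|^2+4|z|^2+4\sigma}-1,\ w\big)\,\xi,\ w,\ z\Big).
\]
This map preserves $|\xi|$, $w$ and $z$, and it rotates each sphere on which they are constant. It is therefore a diffeomorphism, and it is the identity for $\sigma\geq1$. Its support lies in the interior of the convex set
\[
D=\{|\xi|\leq1+\eta,\ |w|\leq\eta,\ |z|\leq1\},
\]
on which $t>0$. The restriction of $\beta_0$ to $\R^5$ is supported in $B$, where it is given by $(a,\zeta)\mapsto(\rho(\zeta)a,\zeta)$.

\medskip\noindent\textit{The dynamics.}
Let $x\neq0$. If the $z$-coordinate of $x$ is nonzero, then $F$ doubles it at each step. Otherwise the orbit of $x$ stays in $\R^5$. By \eqref{wander} it lands in $B$ at most once, and so it is eventually an orbit of $L$. In both cases $F^j(x)\to\infty$.

Choose $r$ and $R$ with $D\subset\{2r<|x|<R\}$, and let $Y=\{r\leq|x|\leq R\}$. The set $\{|x|>R\}$ is open and forward invariant. By compactness, all points of $Y$ enter it within a fixed number of steps. A backward orbit eventually stays in $\{|x|\leq R\}$. It must therefore reach $\{|x|<r\}$, where $F^{-1}=L^{-1}$, and converge to $0$. This proves i).

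For $x\neq0$ put $h(x)=F^{-j}L^j(x)$ with $j$ large. This is a diffeomorphism of $\R^u-\{0\}$, with inverse $L^{-j}F^j$, and $hL=Fh$. Setting $h(0)=0$ gives a conjugacy, which is the identity for $|x|\geq R/2$.

\medskip\noindent\textit{Reduction to a framed circle.}
On the sphere $|x|=R$, the class $h_*\omega_L$ is represented by $(h(sx),Lx)$. Since $|h(sx)|\leq R<|Lx|$, this homotopy can be deformed linearly to the straight one. The class $\omega_F$ is represented by the straight homotopy on the sphere $|x|=r$. Hence $\theta(h)=0$ if and only if the maps $\dir(Fx)$ and $\dir(Fx-x)$ on $Y$ are connected by a homotopy that equals $\dir(Lx-sx)$ on $\partial Y$.

The maps $\dir(\beta_\sigma Lx)$ deform $\dir(Fx)$ to $\dir(Lx)$ relative to $\partial Y$, and $\dir(Lx-sx)$ is defined on all of $Y$. So, after the substitution $y=Lx$, we see that $\theta(h)=0$ if and only if
\[
\nu(y)=\dir\big(\beta_0(y)-L^{-1}y\big)\qquad\text{and}\qquad\nu_0(y)=\dir\big(y-L^{-1}y\big)
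\]
are homotopic on the shell $LY$ relative to its boundary.

Regard $\nu$ and $\nu_0$ as loops of self-maps of $S^{u-1}$, parametrized by $|y|$. The loop $\nu_0$ is constant, and $\nu=\nu_0$ outside the cell $D$. The class of $\nu$ in $\pi_u(S^{u-1})$ is therefore the difference class of the two maps on $D$. Let $e=(-1,0,0,0)$. The $t$-component of $y-L^{-1}y$ is $t/2$, so $\nu_0$ misses $e$ on $D$. By the Pontryagin--Thom construction, the difference class is represented by the framed preimage of $e$ in $D$ under $\nu$. We may compute it after any homotopy of $\nu|_D$ that keeps $\partial D$ away from $e$.

\medskip\noindent\textit{The computation.}
The $z$-component of $\beta_0(y)-L^{-1}y$ is $z/2$. Thus the preimage of $e$ lies in $\{z=0\}$, and its class is the $(u-5)$-fold suspension of the class obtained for $u=5$. So let $u=5$. The preimage then lies in $B$. For $\tau\in[0,1]$ define on $B=S^2\times D^3$
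\[
\nu^\tau(a,\zeta)=\dir\big((\rho(\zeta)a,\tau\zeta)-L^{-1}(a,\tau\zeta)\big),
\]
where both pairs denote points of $B\subset\R^5$. This makes sense by \eqref{wander}, and $\nu^1=\nu|_B$. On $\partial B$ we have $\rho=\mathrm{id}$, so $\nu^\tau(\partial B)\subset\nu_0(B)$ misses $e$. We may therefore use $\nu^0$.

Write $a=(a_0,a')$ and $\rho(\zeta)a=(b_0,b')$ in $\R\times\R^2$. Then
\[
\nu^0(a,\zeta)=\dir\Big(1+b_0-\frac{a_0}{2},\ b',\ -\frac{a'}{2}\Big).
\]
This equals $e$ exactly when $a'=b'=0$, $a_0=1$ and $b_0=-1$, that is, when $a=\mathbf n$ and $\rho(\zeta)\mathbf n=-\mathbf n$. Along this set, the derivative of $(b',-a'/2)$ with respect to $(\zeta,a')$ is block triangular. Its diagonal blocks are the derivative of $\zeta\mapsto\rho(\zeta)\mathbf n$ and the constant matrix $-\frac12\mathrm{id}$. Shrinking the off-diagonal block to zero, we find that the framed preimage of $e$ is the double suspension of the framed preimage of $-\mathbf n$ under a Hopf map. Every suspension of the Hopf class is nonzero. Hence $\theta(h)=1$.

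\medskip\noindent\textit{The general case.}
Let $\hat L$ be any linear map as in the statement. Choose linear coordinates in which $|\hat Lx|>|x|$ for $x\neq0$, and choose $J$ so that $\det L$ and $\det\hat L$ have the same sign. Polar decomposition gives a smooth path of norm expanding linear maps from $L$ to $\hat L$. The quotients of $\R^u-\{0\}$ by these maps form a smooth bundle over an interval, with compact fibers. A trivialization of this bundle lifts to a diffeomorphism $c$ of $\R^u-\{0\}$ with $cL=\hat Lc$, and $c$ extends to a homeomorphism of $\R^u$.

Put $\hat\beta_\sigma=c\beta_\sigma c^{-1}$ and $\hat h=chc^{-1}$. Then $\hat F=\hat\beta_0\hat L=cFc^{-1}$ satisfies i). Near the origin $F=L$ and $\hat F=\hat L$. So $c$ has the same invariant whether we regard it as a conjugacy from $L$ to $\hat L$ or from $F$ to $\hat F$. By Lemma \ref{theta} i), $\theta(\hat h)=\theta(h)=1$.
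\end{proof}

\begin{rmk}
Near the origin $h$ commutes with $L$, so it induces a diffeomorphism of $(\R^u-\{0\})/L$. This quotient is $S^1\times S^{u-1}$ when $\det L>0$. The diffeomorphism is the analogue of the Mather invariant (compare \cite{BCVW}), and $\theta$ shows that it is not topologically isotopic to the identity. The definition of $\theta$ is modeled on the $\Z/2$-valued part of the second obstruction of Hatcher and Wagoner \cite{HW} and on the framing index of one-parameter fixed point theory \cite{DG}. Twists of the form $(a,\zeta)\mapsto(\rho(\zeta)a,\zeta)$ go back to Milnor \cite{Mil}.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{main}]
Replacing $A$ by $A^{-1}$ if necessary, we assume that $u\geq5$. Let $p$ be a periodic point of $A$ of period $m$, and use the chart \eqref{chart}, with Euclidean norms that are expanded by $L$ and contracted by $L'$. Fix a small box $U$ around $p$ on which \eqref{chart} is valid and such that $A^j(U)\cap U=\emptyset$ for $0<j<m$.

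Take $\beta_\sigma$, $F$ and $h$ from Proposition \ref{model}, and define
\[
\Psi(x,y)=\big(\beta_{|y|^2}(x),\,y\big),\qquad \Psi_\eps(x,y)=\eps\,\Psi(x/\eps,y/\eps).
\]
The support $K$ of $\Psi$ is compact and disjoint from $\{x=0\}$. For small $\eps$ we have $\eps K\subset U$, and we extend $\Psi_\eps$ by the identity to a diffeomorphism of $M$. Set
\[
g=\Psi_\eps\circ A.
\]
(Diffeomorphisms that preserve one of the two local coordinates are used in a similar way in \cite{FJ78,FG12}.) Replacing $\beta_{|y|^2}$ by $\beta_{\sigma+|y|^2}$, $0\leq\sigma\leq1$, gives a smooth isotopy from $g$ to $A$. On $U$, the map $g^m$ is the rescaling by $\eps$ of the map
\[
\Phi(x,y)=\Psi(Lx,L'y),
\]
which does not depend on $\eps$.

\begin{claim}
For small $\eps$, the diffeomorphism $g$ is Anosov.
\end{claim}

Choose $R$ with $K\subset\{|x|<R\}$. The set $\Omega=\{|x|>R\}$ is open and forward invariant under $\Phi$. We first show that the forward orbit of every point with $x\neq0$ enters $\Omega$. Suppose that one does not. Its $x$-coordinate never vanishes, because $\Phi$ is a bijection that preserves $\{x=0\}$. Since $\Phi$ is linear and expands $x$ where $|x|$ is small, the $x$-coordinate does not tend to zero. The $y$-coordinate does tend to zero. So the orbit accumulates at a point $(x_*,0)$ with $x_*\neq0$, and the forward orbit of this point also avoids $\Omega$. This contradicts Proposition \ref{model} i).

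By compactness there is $N$ such that $\Phi^N(K)\subset\Omega$. A forward $\Phi$-orbit that starts in $K$ therefore meets $K$ at most $N$ times. Now fix an integer $T$. If $\eps$ is small, then $\eps\,\Phi^j(K)\subset U$ for $0\leq j\leq T$. So a $g$-orbit that starts in $\eps K$ is described by $\Phi$ during its first $T$ returns. It follows that among any $T$ consecutive points of a $g$-orbit at most $N$ lie in $\eps K$.

Both $A$ and $\Psi_\eps$ preserve the subbundle $E^u$. Choose a metric and $\lambda>1$ such that $DA$ multiplies lengths by at least $\lambda$ on $E^u$, and by at most $\lambda^{-1}$ on $TM/E^u$. Rescaling does not change first derivatives. Hence there is a constant $C\geq1$, independent of $\eps$, that bounds the norms of $D\Psi_\eps^{\pm1}$ on both bundles. Choose $T$ with $\lambda^T\geq2C^N$, and then choose $\eps$ as above. Then $Dg^T$ multiplies lengths by at least $2$ on $E^u$ and by at most $1/2$ on $TM/E^u$.

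The graph transform of $Dg^{-T}$ is now a contraction on the space of continuous complements to $E^u$. Its unique fixed point is a $Dg$-invariant complement, which is uniformly contracted. This proves the claim.

\begin{claim}
For small $\eps$, we have $g\in\cA(M,A)$ and $\mu(g)=m$.
\end{claim}

As $\eps\to0$, the map $g$ converges uniformly to $A$. By shadowing there are continuous maps $k:M\to M$ with $kg=Ak$ that converge uniformly to the identity. By Theorem \ref{FM} there are an affine Anosov diffeomorphism $A'$ and a homeomorphism $H'$ with $H'A'=gH'$. Lemma \ref{affine} applies to the homotopy equivalence $kH'$ and shows that it is a diffeomorphism. So $k$ is a homeomorphism, and $g\in\cA(M,A)$. We compute $\mu(g)$ using $H=k^{-1}$.

The $A$-orbit of $p$ is also a $g$-orbit, so $k(p)=p$ by the expansivity of $A$. Fix a small $r>0$, independent of $\eps$, and let $Q=\{(x,0):|x|\leq r\}\subset U$. Put
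\[
F_\eps(x)=\eps F(x/\eps),\qquad h_\eps(x)=\eps h(x/\eps).
\]
For small $\eps$, the map $g^{-m}$ sends $Q$ into itself and agrees there with $F_\eps^{-1}$. So the inclusion of $Q$ extends to a smooth conjugacy
\[
j:(\R^u,F_\eps)\to(W^u_g(p),g^m).
\]
In the same way we identify $(W^u_A(p),A^m)$ with $(\R^u,L)$. The composite $kjh_\eps$ is then a conjugacy from $(\R^u,L)$ to itself.

The backward $g$-orbit of a point of $Q$ stays near the orbit of $p$. Hence so does the backward $A$-orbit of its image under $k$. This means that $k(Q)$ lies in the local unstable manifold of $p$ for $A$, which is the plaque $y=0$. Also $h_\eps$ is supported in a ball whose radius tends to zero. Therefore $kjh_\eps$ converges to the identity uniformly on $\{|x|\leq r\}$, and Lemma \ref{theta} iv) gives $\theta(kjh_\eps)=0$ for small $\eps$. By Lemma \ref{theta} i) and ii), $\theta(j)=0$ and $\theta(h_\eps)=\theta(h)=1$. We conclude that $\theta_p(H)=1$.

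Finally let $q$ be one of the finitely many periodic points of $A$ of period less than $m$. For small $\eps$, the maps $g$ and $A$ agree on a fixed neighborhood of the orbit of $q$. The argument just given, with $F_\eps$ replaced by the linear return map at $q$ and $h_\eps$ by the identity, shows that $\theta_q(H)=0$. This proves the claim.

\medskip
The map $A$ has periodic points of infinitely many periods $m_1<m_2<\cdots$. Let $g_i$ be the diffeomorphism constructed from a point of period $m_i$. It satisfies the first assertion of the theorem. Since $\mu(g_i)=m_i$ and $\mu(A)=\infty$, the second assertion follows from Proposition \ref{invariance} and Lemma \ref{components}.
\end{proof}

\begin{rmk}
The invariant $\mu$ involves only first derivatives. So Theorem \ref{main} remains true if one allows $C^1$ conjugacies and $C^1$-continuous paths of $C^1$ Anosov diffeomorphisms.
\end{rmk}

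The same argument gives two further results.

\begin{add}
Let $A$ be an affine expanding map of an infranilmanifold $M$ with $\dim M\geq5$. Then the space of smooth expanding maps of $M$ that are topologically conjugate to $A$, taken modulo smooth conjugacy, has infinitely many components.
\end{add}
\begin{proof}
As the source attached to a periodic point of period $m$, use the universal cover together with the lift of the $m$-th iterate that fixes a lift of the point. The proof of Lemma \ref{affine} applies to affine expanding maps, with $j\geq0$ in its last step. Homotopic expanding maps are topologically conjugate, by a conjugacy that varies continuously along paths \cite{Shu}. This replaces Theorem \ref{FM} and structural stability, so Proposition \ref{invariance} holds.

Now repeat the proof of Theorem \ref{main} with no $y$-coordinate, so that $\Psi=\beta_0$. The estimate in the first claim involves only forward orbits, and it shows that $g$ is expanding. In the second claim, $g^{-m}$ is to be read as the inverse branch that fixes the periodic point.
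\end{proof}

\begin{add}
The suspensions of the diffeomorphisms $g_i$ of Theorem \ref{main} are mutually orbit equivalent Anosov flows on one smooth manifold. None of them can be joined by a path of Anosov flows to a smooth conjugate of another.
\end{add}
\begin{proof}
The mapping tori of the $g_i$ are diffeomorphic to the mapping torus $V$ of $A$, because the $g_i$ are isotopic to $A$. Their suspension flows are orbit equivalent to that of $A$. Reversing time if necessary, we assume that $u\geq5$.

A closed orbit of an Anosov flow determines a source, namely the space of flow lines in the universal cover of its weak unstable leaf, with the deck transformation that acts on it as the return map. Near the fixed point, this is the Poincar\'e map restricted to the local unstable manifold. Orbit equivalences induce conjugacies of these sources. So, for a flow that is orbit equivalent to the suspension of $A$, we can define $\mu$ as before, using the periods of $A$. For the suspension of $g_i$ it equals $\mu(g_i)$.

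To see that $\mu$ is independent of the orbit equivalence, let $c$ be an orbit equivalence from the suspension of $A$ to itself. The action of $A$ on $H^1(M;\R)$ is hyperbolic, so $H^1(V;\Z)\cong\Z$, with a generator that is positive on closed orbits. Thus $c$ preserves this generator, and it lifts to the infinite cyclic cover $M\times\R$, commuting with the deck transformations. On the space of flow lines $M$ it induces a homeomorphism that commutes with $A$. This homeomorphism is affine by Lemma \ref{affine}. The rest of the proof of Proposition \ref{invariance} now applies, using structural stability for Anosov flows.
\end{proof}

\end{document}
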